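\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{Theorem}{Theorem}
\newtheorem{Conjecture}{Conjecture}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}
\newtheorem{Proposition}{Proposition}

\title{On orientations that keep half of the vertex-connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jackson and Thomassen conjectured that every $2k$-connected graph has a $k$-connected orientation. We prove this up to an additive error that does not depend on $k$ and is polylogarithmic in the number of vertices. The same connectivity suffices to split a graph into two $k$-connected spanning subgraphs. In contrast, we show that the well-balanced orientation theorem of Nash-Williams has no analogue for local vertex-connectivity, even up to a constant factor.
\end{abstract}

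\section{Introduction}

This article gives a positive and a negative result on extending the orientation theorems of Nash-Williams to vertex-connectivity. The terminology is explained in Section \ref{prel}.
\medskip

Robbins \cite{rob} proved that every 2-edge-connected graph has a strongly connected orientation. Nash-Williams \cite{nw} found two extensions. The weaker one concerns global connectivity.

\begin{Theorem}\label{weak}
Every $2k$-edge-connected graph has a $k$-arc-connected orientation.
\end{Theorem}

The stronger one treats each pair of vertices separately.

\begin{Theorem}\label{strong}
Every graph $G$ has a well-balanced orientation, that is, an orientation $\vec G$ with $\lambda_{\vec G}(u,v)\ge\lfloor\lambda_G(u,v)/2\rfloor$ for all distinct vertices $u,v$.
\end{Theorem}

These two theorems behave very differently when one tries to generalize them. For instance, H\"orsch and Szigeti \cite{hs} showed that it is NP-complete to decide whether a well-balanced orientation with given upper bounds on the out-degrees exists, while the corresponding problem for $k$-arc-connected orientations is polynomial.

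We study the passage from edge-connectivity to vertex-connectivity. The expected analogue of Theorem \ref{weak} is a conjecture of Jackson and Thomassen \cite{t89}.

\begin{Conjecture}\label{conj}
Every $2k$-connected graph has a $k$-connected orientation.
\end{Conjecture}

A vertex of degree $2k-1$ shows that $2k$ cannot be lowered. Thomassen \cite{t15} settled the case $k=2$. The conjecture is open for every $k\ge3$, and for these values Durand de Gevigney \cite{ddg} proved that recognizing the graphs with a $k$-connected orientation is NP-complete. Garamv\"olgyi, Jord\'an, Kir\'aly and Vill\'anyi \cite{gjkv} showed that connectivity $320k^2$ is sufficient, and Bai, Bang-Jensen and Yan \cite{bby} reduced this to $(8+o(1))k^2$. Belgi and Nutov \cite{bn} reached the correct leading constant for graphs that are not too large.

\begin{Theorem}\label{bnthm}
For every $\varepsilon>0$ there is $c_\varepsilon$ such that, if $k\ge c_\varepsilon\log n$, a uniformly random orientation of a $(2+\varepsilon)k$-connected graph on $n$ vertices is $k$-connected with high probability.
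\end{Theorem}

A uniformly random orientation needs connectivity $2k+\Omega(\sqrt k)$ already in complete graphs, because the out-degrees fluctuate. Our main result removes the dependence on $k$ from the error term.

\begin{Theorem}\label{main}
There is a constant $c$ such that every $(2k+c\log^{57}n)$-connected graph $G$ on $n$ vertices has a $k$-connected orientation. Moreover, the out-degree of every vertex $v$ can be kept within $c\log^{57}n$ of $d_G(v)/2$.
\end{Theorem}

The proof also gives a packing result. Here too, connectivity $(2+\varepsilon)k$ was known to suffice for $k\ge c_\varepsilon\log n$ \cite{bn}.

\begin{Theorem}\label{pack}
There is a constant $c$ such that every $(2k+c\log^{57}n)$-connected graph on $n$ vertices has two edge-disjoint $k$-connected spanning subgraphs.
\end{Theorem}

Both bounds are optimal apart from the polylogarithmic term, whose exponent we have not tried to minimize. Theorem \ref{main} does not settle Conjecture \ref{conj}, and it gives nothing new when $k$ is fixed and $n$ is large.

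For Theorem \ref{strong}, the answer is negative. No constant fraction of the local vertex-connectivities can be kept, even if an additive error as in Theorem \ref{main} is allowed.

\begin{Theorem}\label{neg}
For infinitely many $K$, there are a graph $G$ on at most $3K^2$ vertices and a set $T\subseteq V(G)$ such that $\kappa_G(u,v)\ge K$ for all distinct $u,v\in T$, while every orientation $\vec G$ has distinct $u,v\in T$ with $\kappa_{\vec G}(u,v)<6K/\log K$.
\end{Theorem}

Section \ref{prel} collects the tools. Theorems \ref{main} and \ref{pack} are proved in Section \ref{proof} and Theorem \ref{neg} in Section \ref{local}. We choose the orientation at random from a distribution of low discrepancy. From Belgi and Nutov \cite{bn} we take two ideas: testing a cut on one edge from each of many disjoint paths, and recovering a cut by a majority vote in a random vertex set. The new part is the treatment of cuts whose edges nearly form a matching. We show that these are the only dangerous cuts and that their matchings can be described, up to few edges, by four-dimensional boxes.

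\section{Preliminaries}\label{prel}

We fix the notation in Section \ref{defin}. Section \ref{tools} lists the known theorems we use and derives two probabilistic statements.

\subsection{Definitions}\label{defin}

Graphs are finite and simple, $\log$ has base 2 and $[n]=\{1,\dots,n\}$. In a graph or digraph $G$, the maximum numbers of edge-disjoint and of internally vertex-disjoint (directed) paths from $u$ to $v$ are $\lambda_G(u,v)$ and $\kappa_G(u,v)$. A graph (digraph) is {\it $k$-connected} if it has more than $k$ vertices and stays connected (strongly connected) whenever fewer than $k$ vertices are deleted. A {\it connected dominating set} is a vertex set that induces a connected subgraph and contains a neighbor of every vertex outside it.

Let $G=(V,E)$ be a graph. A {\it dart} is an ordered pair $(u,v)$ with $uv\in E$. We fix a sign $\chi(u,v)\in\{\pm1\}$ for each dart. A {\it signing} is a vector $y\in\{\pm1\}^E$. We put $y(u,v)=\chi(u,v)y_{uv}$, and $y(F)$ is the sum of these numbers over a set $F$ of darts. The dart $(u,v)$ is {\it present} if $y(u,v)=1$ and {\it absent} otherwise. The present darts form a digraph $D_y$ on $V$. If $\chi$ is antisymmetric, then $D_y$ is an orientation of $G$. If $\chi\equiv1$, then $D_y$ and $D_{-y}$ arise from two complementary spanning subgraphs of $G$ by replacing each edge with two opposite arcs.

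All constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute. An event holds {\it with high probability} if it fails with probability $o(1)$ as $|V|\to\infty$.

\subsection{Preliminary results}\label{tools}

The first tool is the analysis by Harshaw, S\"avje, Spielman and Zhang \cite{hssz} of the Gram--Schmidt walk of Bansal, Dadush, Garg and Lovett \cite{bdgl}. The exact constant matters for us.

\begin{Theorem}\label{gs}
For any vectors $b_1,\dots,b_m$ of Euclidean norm at most 1, there is a random $y\in\{\pm1\}^m$ such that $\mathbb E\exp\langle\sum_iy_ib_i,w\rangle\le\exp(\|w\|^2/2)$ for every vector $w$.
\end{Theorem}

The next three theorems are due to Censor-Hillel, Ghaffari and Kuhn \cite{cgk}, to Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn \cite{cgghk}, and to Karger and Stein \cite{ks}, respectively.

\begin{Theorem}\label{cds}
Every $K$-connected graph on $n$ vertices has $\Omega(K/\log^5n)$ pairwise disjoint connected dominating sets.
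\end{Theorem}

\begin{Theorem}\label{sample}
Keep each vertex of a $K$-connected graph on at most $n$ vertices independently with probability $q$. If $q^2K/\log n$ exceeds a suitable constant, then the kept vertices induce an $\Omega(q^2K)$-connected graph with probability at least $1-1/n$.
\end{Theorem}

\begin{Theorem}\label{karger}
In a $J$-edge-connected graph on $n\ge 4$ vertices, at most $n^{3+2b/J}$ vertex sets are joined to their complement by at most $b$ edges.
\end{Theorem}

As in \cite{hssz}, we apply Theorem \ref{gs} to vectors that are close to being orthonormal. The resulting signing is almost as concentrated as a uniform one, and it is much more concentrated on a prescribed family.

\begin{Proposition}\label{signing}
Let $(F_j)$ be a finite family of sets of darts such that each dart lies in at most $\Lambda$ of them. There is a random signing $y$ such that, for all real vectors $a=(a_e)$ and $\alpha=(\alpha_j)$, the variable $\xi=\sum_ea_ey_e+\sum_j\alpha_jy(F_j)$ satisfies
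\begin{equation}\label{mgf}
\mathbb E\,e^{\xi}\le e^{\sigma^2/2},\qquad\text{where }\sigma^2=\|a\|^2/0.99+400\Lambda\|\alpha\|^2 .
\end{equation}
\end{Proposition}

\begin{proof}
For $e\in E$, let $x_e$ list the coefficients of $y_e$ in the sums $y(F_j)$. Since $e$ carries two darts, $\|x_e\|^2\le4\Lambda$. Apply Theorem \ref{gs} with $b_e=(\sqrt{0.99}\,\mathbf 1_e,\,x_e/\sqrt{400\Lambda})$ and $w=(a/\sqrt{0.99},\,\sqrt{400\Lambda}\,\alpha)$.
\end{proof}

By scaling and Markov's inequality, (\ref{mgf}) gives $\Pr[\xi\le-x]\le e^{-x^2/2\sigma^2}$ for $x\ge0$. In particular, if the darts of a set $F$ lie on distinct edges, then
\begin{equation}\label{tail}
\Pr[y(F)\le-x]\le e^{-0.49x^2/|F|}.
\end{equation}

The following statement replaces independence in our proof.

\begin{Proposition}\label{pattern}
There is a constant $\gamma>0$ with the following property. Let $y$ satisfy (\ref{mgf}). Take $m$ disjoint nonempty sets of at most three edges each, and prescribe a sign $\varepsilon_e$ for each of their edges. With probability at least $1-4e^{-\gamma m}$, the signing $y$ agrees with $\varepsilon$ on at least $\gamma m$ of these sets.
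\end{Proposition}

\begin{proof}
The case $m\le2$ is trivial for small $\gamma$. Otherwise, we can complete $\lfloor m/3\rfloor\ge m/5$ of the sets to disjoint triples with edges from the others. So it suffices to treat $m$ triples. Let $z_{i1},z_{i2},z_{i3}$ be the numbers $\varepsilon_ey_e$ on the $i$-th triple, and let $\delta>0$ be a small constant. We average (\ref{mgf}), with $\alpha=0$, over two random choices of $a$.

Fix positions $j\ne j'$ and let $N$ count the indices $i$ with $z_{ij}\ne z_{ij'}$. Take $\xi=\sum_i\tau_i(z_{ij}-z_{ij'})$, where the $\tau_i$ are independent centered Gaussians of variance $\delta$. We get $\mathbb E\,e^{2\delta N}\le(1-2\delta/0.99)^{-m/2}$. Since $2\cdot0.506>1/0.99$, the probability that $N\ge0.506m$ is exponentially small in $m$. A non-constant triple has exactly two disagreeing pairs of positions. Hence, outside three such events, fewer than $0.759m$ triples are non-constant.

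Next put $w_i=z_{i1}+z_{i2}+z_{i3}$ and take $\xi=-\sum_{i\in I}w_i$, where $I$ contains each index independently with probability $\delta$. Dividing (\ref{mgf}) by its right side and averaging, we get
\[
\mathbb E\prod_i\bigl(1-\delta+\delta e^{-w_i-3/1.98}\bigr)\le1 .
\]
We have $e^{3-3/1.98}>4.4$. So if $w_i=-3$ for at least $0.23m$ indices, the product is at least $((1-\delta)^{0.77}(1+3.4\delta)^{0.23})^m$. Since $0.23\cdot3.4>0.77$, this event also has exponentially small probability. Outside all four events, $w_i=3$ for at least $(1-0.759-0.23)m=0.011m$ indices.
\end{proof}

\section{The signing}\label{proof}

We prove the following common generalization of Theorems \ref{main} and \ref{pack}.

\begin{Theorem}\label{general}
Let $G$ be a $K$-connected graph on $n$ vertices and let $\chi$ be arbitrary. There is a signing $y$ such that $D_y$ and $D_{-y}$ are both $(K/2-O(\log^{57}n))$-connected and every vertex $v$ has out-degree $d_G(v)/2+O(\log^{57}n)$ in $D_y$.
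\end{Theorem}

Throughout this section, $G=(V,E)$, $K$ and $\chi$ are fixed, and $L=\lceil\log n\rceil$. If $K<L^{57}$, only the assertion on out-degrees needs a proof, and the one in Section \ref{concl} uses no assumption on $K$. So until then we assume that $K\ge L^{57}$, which also makes $n$ large. By adjusting the constants, we may assume that $n$ exceeds any given constant. We put
\[
r=L^6,\qquad H=L^8,\qquad g=HrL=L^{15}.
\]

Section \ref{splits} attaches a matching to each cut and defines narrow cuts. Section \ref{orders} describes narrow cuts by few intervals in few linear orders, and Section \ref{boxes} selects darts between two intervals. The random signing is defined in Section \ref{constr}. We then show that every small separator of $D_y$ yields a narrow cut (Section \ref{tonarrow}) and that no narrow cut can come from a small separator (Section \ref{fromnarrow}). Section \ref{concl} puts these facts together.

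\subsection{Splits and gadgets}\label{splits}

A {\it split} is a triple $(X,s,t)$ with $s\in X\subseteq V-t$. Its {\it sides} are $X$ and $V-X$, and its darts are those from $X$ to $V-X$. Two of these darts {\it meet} if they have a common end other than $s$ and $t$. A {\it matching} of the split is a set of its darts no two of which meet. We write $\nu_y(X,s,t)$ for the maximum size of a matching of present darts.

Suppose that $(A,S,B)$ partitions $V$ and that no dart from $A$ to $B$ is present. If $s\in A\subseteq X\subseteq A\cup S$ and $t\in B$, then every present dart of $(X,s,t)$ has an end in $S$. Hence
\begin{equation}\label{cover}
\nu_y(X,s,t)\le|S|.
\end{equation}

We now make some choices for every split, independently of $y$. First fix a maximum matching $M$. By Menger's theorem, $G$ has $K$ internally disjoint paths from $s$ to $t$. Each contains a dart of the split, so $|M|\ge K$.

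Every dart $f\notin M$ of the split meets one or two darts of $M$. Together with $f$, these form the {\it gadget} of $f$. Fix a maximal family of gadgets no two of which share a vertex outside $\{s,t\}$. Let $m$ be their number and let $T$ be the set of their vertices outside $\{s,t\}$. Then $|T|\le4m$. A gadget of the family is {\it good} if its dart outside $M$ is present and its darts in $M$ are absent. Let $m_y$ be the number of good gadgets. Let $M_y$ consist of the present darts of $M$ and the present darts of the good gadgets. This is a matching, so
\begin{equation}\label{size}
\nu_y(X,s,t)\ge|M_y|=\frac{|M|+y(M)}2+m_y .
\end{equation}
Proposition \ref{pattern} gives, for every $x\ge0$,
\begin{equation}\label{good}
\Pr[m_y<\gamma m-x]\le4e^{-x},
\end{equation}
since this event is empty unless $\gamma m>x$.

A {\it core} of the split is a set $C\subseteq V-\{s,t\}$ such that the darts of the split with no end in $C$ form a matching. We say that $C$ {\it leaves} these darts. The split is {\it narrow} if it has a core of size at most $K/L^6$ that leaves at most $2K$ darts. Moving vertices of this core to the other side keeps the split narrow.

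\begin{Lemma}\label{core}
Every dart of a split with no end in $T$ belongs to $M$. In particular, $T$ is a core. If the split is narrow, then $|M|\le3K$ and $|T|\le4K/L^6$.
\end{Lemma}

\begin{proof}
Let $f\notin M$ be a dart of the split. By maximality, its gadget contains a vertex $x\in T$. If $x$ is not an end of $f$, then $x$ lies on a dart $e\in M$ that meets $f$. The chosen gadget containing $x$ also contains $e$, so the common end of $e$ and $f$ is in $T$.

Now let $C$ be a core showing that the split is narrow. Then $|M|\le2K+|C|$. Every gadget has two darts that meet, so it contains a vertex of $C$. Thus $m\le|C|$.
\end{proof}

\subsection{Linear orders}\label{orders}

By Theorem \ref{cds}, $G$ has disjoint connected dominating sets $R_1,\dots,R_\mu$ with $\mu=\Omega(K/L^5)$. For each $i$, take a spanning tree of $G[R_i]$ and attach every other vertex to it as a leaf. Order $V$ by a depth-first search of this tree from a root in $R_i$. The descendants of any vertex, including itself, form an interval of this {\it $i$-th order}. We call a set {\it $i$-simple} if the $i$-th order can be partitioned into at most $r$ intervals, each contained in the set or disjoint from it.

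\begin{Lemma}\label{simple}
Let $(X,s,t)$ be a split with a core $C$ of size at most $4K/L^6$ that leaves at most $3K$ darts. For at least half of the indices $i$, some $i$-simple set agrees with $X$ outside $C\cup\{s,t\}$.
\end{Lemma}

\begin{proof}
Put $C^+=C\cup\{s,t\}$. The edges between $X-C^+$ and $V-X-C^+$ are pairwise disjoint. Let $Q$ be the set of their ends, so $|Q|\le6K$. As $|C^+|\le\mu/4$, at least half of the indices $i$ satisfy $R_i\cap C^+=\emptyset$ and $|R_i\cap Q|\le24K/\mu=O(L^5)$.

For such an $i$, the vertices of $C^+$ are leaves of the $i$-th tree. Move each of them to the side of its parent, and let $X^*$ be the resulting set. A tree edge with exactly one end in $X^*$ avoids $C^+$ and has an end in $R_i\cap Q$. So there are $O(L^5)$ such edges. Up to complementation, $X^*$ is the symmetric difference of the subtrees below them. These subtrees are intervals, so $X^*$ is $i$-simple.
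\end{proof}

Given an index $i$, an $i$-simple set $X^*$ and distinct vertices $s,t$, let $X_1$ consist of $s$ and of all vertices outside $\{s,t\}$ that have more than half of their neighbors in $X^*$. Let $\mathcal S$ be the family of all narrow splits $(X_1,s,t)$ that arise in this way. Then $|\mathcal S|\le2n^{r+3}\le e^H$. The next lemma shows that $\mathcal S$ represents all narrow splits.

\begin{Lemma}\label{represent}
For every narrow split $(X,s,t)$, there is $(X_1,s,t)\in\mathcal S$ such that $|X\triangle X_1|\le K/L^6$ and every vertex of $X\triangle X_1$ has at least $K/3$ neighbors on its own side of $(X_1,s,t)$.
\end{Lemma}

\begin{proof}
Let $C$ be a core showing that $(X,s,t)$ is narrow and put $C^+=C\cup\{s,t\}$. Take $X^*$ from Lemma \ref{simple} and form $X_1$ as above. Let $z\in X-X_1$. At least $K/2$ neighbors of $z$ lie outside $X^*$, so at least $K/3$ lie outside $X\cup C^+$. A vertex of $X-C^+$ has at most one such neighbor, so $z\in C$. Symmetrically, every $z\in X_1-X$ has at least $K/3$ neighbors in $X-C^+$ and belongs to $C$. Hence $X\triangle X_1\subseteq C$. It follows that $(X_1,s,t)$ is narrow and that the neighbors just found lie on the same side of it as $z$.
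\end{proof}

Choose $2H$ indices independently and uniformly at random. By Lemmas \ref{core} and \ref{simple}, applied with the core $T$, the following statement fails with probability at most $e^H2^{-2H}<1$.
\begin{equation}\label{select}
\parbox{0.85\textwidth}{For every $(X,s,t)\in\mathcal S$, there are a chosen index $i$ and an $i$-simple set that agrees with $X$ outside $T\cup\{s,t\}$.}
\end{equation}
We fix $2H$ indices satisfying (\ref{select}) and call their orders {\it selected}.

\subsection{Darts between two intervals}\label{boxes}

We wish to recover most of $M$ from the intervals in (\ref{select}) without knowing $T$. The rule we use discards the darts at vertices of large degree, and then discards the darts that still touch many others.

Fix an order and identify $V$ with $[n]$ accordingly. A pair $p=(I,J)$ of disjoint nonempty intervals is a point of $[n]^4$, given by the four endpoints. Let $E(p)$ be the set of darts from $I$ to $J$. Degrees in $E(p)$ are those of this bipartite graph. For a positive integer $\theta$, a dart of $E(p)$ is {\it light} if both its ends have degree less than $2\theta$ in $E(p)$.

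A {\it box} is a product of four intervals. It is {\it dyadic} if each of them has the form $\{j2^i+1,\dots,(j+1)2^i\}\subseteq[2^L]$. Every interval in $[n]$ is a disjoint union of at most $2L$ dyadic intervals, and every point lies in $L+1$ of them. Decomposing boxes in this way is a standard device of discrepancy theory \cite{mat}.

\begin{Lemma}\label{filter}
For every order and every positive integer $\theta$, there are a family $\mathcal F$ of sets of darts and, for each $p$, a set $F(p)\subseteq E(p)$ with the following properties.
\begin{itemize}
\item[(a)] Every vertex is an end of at most $1+2\theta/g$ darts of $F(p)$.
\item[(b)] A dart of $E(p)$ is in $F(p)$ if its ends have degree at most $\theta$ in $E(p)$ and it shares an end with at most $\theta/g$ other light darts.
\item[(c)] Each $F(p)$ is a disjoint union of $O(L^4)$ members of $\mathcal F$, and each dart lies in $O(g^4L^4)$ members of $\mathcal F$.
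\end{itemize}
\end{Lemma}

\begin{proof}
Let $e=(u,v)$ be a dart. Let $v^-$ and $v^+$ be the $\theta$-th neighbors of $u$ before and after $v$, counted from $v$. If they do not exist, use $0$ and $n+1$. Define $u^-$ and $u^+$ in the same way among the neighbors of $v$. Let $\beta(e)$ be the box of all $(i,i',j,j')$ with
\[
u^-<i\le u\le i'<u^+\quad\text{and}\quad v^-<j\le v\le j'<v^+ .
\]
Let $p=([i,i'],[j,j'])$ be a pair of disjoint intervals. If $p\in\beta(e)$, then $e$ is a light dart of $E(p)$. If $e\in E(p)$ and both its ends have degree at most $\theta$, then $p\in\beta(e)$.

The {\it rivals} of $e$ are the other darts $(u,w)$ with $v^-<w<v^+$ and $(w,v)$ with $u^-<w<u^+$. There are fewer than $4\theta$ of them. If $p\in\beta(e)$, then every other dart of $E(p)$ sharing an end with $e$ is a rival. For $x\in[n]^4$, let $c_e(x)$ count the rivals $f$ with $x\in\beta(f)$.

In each coordinate, the boxes of the rivals have at most $8\theta$ boundaries, counted with multiplicity, each lying between two consecutive integers. Cutting greedily, we partition $[n]$ into at most $32g+1$ intervals, each with at most $\theta/(4g)$ boundaries in its interior. This divides $[n]^4$ into $O(g^4)$ boxes, on each of which $c_e$ varies by at most $\theta/g$. Keep those containing a point $x$ with $c_e(x)\le\theta/g$, and let $\beta'(e)$ be the intersection of their union with $\beta(e)$.

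Define $F(p)=\{e:p\in\beta'(e)\}$. Every $e\in F(p)$ satisfies $c_e(p)\le2\theta/g$, which gives (a). A dart $e$ as in (b) satisfies $p\in\beta(e)$ and $c_e(p)\le\theta/g$, so it belongs to $F(p)$.

Finally, partition each $\beta'(e)$ into $O(g^4L^4)$ dyadic boxes. For each dyadic box $\Delta$, let $\mathcal F$ contain the set of darts whose partition uses $\Delta$. Then $F(p)$ is the disjoint union of these sets over the $(L+1)^4$ dyadic boxes containing $p$. This proves (c).
\end{proof}

\subsection{The construction}\label{constr}

For each selected order, we take the following sets of darts:
\begin{itemize}
\item the members of the family $\mathcal F$ of Lemma \ref{filter}, for every power of two $\theta\le2n$;
\item for every vertex $v$ and dyadic interval $J$, the set of darts from $v$ to $J$ and the set of darts from $J$ to $v$. We call these sets {\it stars}.
\end{itemize}
Each dart lies in at most $\Lambda=O(H\cdot L\cdot g^4L^4)=O(L^{73})$ of these sets. From now on, $y$ is any random signing that satisfies (\ref{mgf}) for this family. One exists by Proposition \ref{signing}.

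The following lemma is the central estimate. It shows that the gadgets pay for all but a polylogarithmic part of the imbalance of $M$.

\begin{Lemma}\label{central}
With high probability, every split in $\mathcal S$ satisfies $|M_y|\ge K/2-O(L^{57})$.
\end{Lemma}

\begin{proof}
Fix $(X,s,t)\in\mathcal S$ and put $T^+=T\cup\{s,t\}$. Take an order and a set $X^*$ as in (\ref{select}), together with a partition into at most $r$ intervals showing that $X^*$ is simple. Let $\theta$ be a power of two with $|T^+|<\theta\le2|T^+|\le8m+4$. Consider the pairs $p=(I,J)$ of these intervals with $I\subseteq X^*$ and $J\cap X^*=\emptyset$. There are at most $r^2$ of them, and each vertex occurs in at most $r$. Let $F$ be the disjoint union of their sets $F(p)$.

Let $M_0$ be the set of darts of $M$ with no end in $T^+$. By Lemma \ref{core}, these are exactly the darts from $X^*$ to $V-X^*$ with no end in $T^+$.

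\begin{Claim}\label{close}
$|F\triangle M_0|=O(r\theta^2/g+r\theta g)$.
\end{Claim}

\begin{proof}
Every dart of $F-M_0$ has an end in $T^+$. By Lemma \ref{filter}(a), there are at most $r\theta(1+2\theta/g)$ such darts.

Let $e\in M_0-F$, say $e\in E(p)$. Every other dart of $E(p)$ at an end of $e$ has its second end in $T^+$. So the ends of $e$ have degree at most $|T^+|+1\le\theta$. By Lemma \ref{filter}(b), $e$ shares an end with more than $\theta/g$ light darts of $E(p)$ that have an end in $T^+$. Over all pairs $p$, there are at most $2r\theta^2$ light darts with an end in $T^+$, and each shares an end with at most one dart of $M_0$. Hence $|M_0-F|\le2r\theta g$.
\end{proof}

Let $F'$ be the set of darts from $s$ to $V-X^*$, and $F''$ the set of darts from $X^*$ to $t$. Each is a disjoint union of at most $2rL$ stars. A dart at $s$ or $t$ whose other end is outside $T^+$ lies in $F'\cup F''$ if and only if it lies in $M$. Apart from such darts, the sets $M-M_0$, $F'$ and $F''$ contain only $O(\theta)$ darts. Together with Claim \ref{close}, this yields an identity
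\[
y(M)=y(F)+y(F')+y(F'')+\sum_ea_ey_e,
\]
where $a$ does not depend on $y$, its entries are $O(1)$, and $\|a\|^2=O(r\theta^2/g+r\theta g)$. By Lemma \ref{filter}(c), the first three terms form a sum of $O(r^2L^4)=O(L^{16})$ terms $y(F_j)$ with $F_j$ in our family. So $y(M)$ satisfies (\ref{mgf}) with
\[
H\sigma^2=O\bigl(\theta^2/L+\theta L^{29}+L^{8}L^{73}L^{32}\bigr)=O\bigl(\theta^2/L+L^{113}\bigr).
\]
With probability at least $1-e^{-2H}$, we have $y(M)\ge-2\sigma\sqrt H$. Since $\theta\le8m+4$ and $L$ is large, this implies $y(M)\ge-\gamma m-O(L^{57})$. By (\ref{good}), we have $m_y\ge\gamma m-2H$ with probability at least $1-4e^{-2H}$. The lemma follows from (\ref{size}), $|M|\ge K$ and $|\mathcal S|\le e^H$.
\end{proof}

\subsection{From separators to narrow splits}\label{tonarrow}

Here we show that only narrow splits need to be considered. The use of a sample that avoids the separator follows \cite{bn}.

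\begin{Lemma}\label{narrow}
With high probability, the following holds. Let $(A,S,B)$ partition $V$, where $A$ and $B$ are nonempty, $|S|<K/2$, and no dart from $A$ to $B$ is present. Then some narrow split satisfies $\nu_y(X,s,t)\le|S|$.
\end{Lemma}

\begin{proof}
Put $q=L^{-14}$ and $h=qKL=K/L^{13}$, so that $h\ge L^{44}$. Call $W\subseteq V$ a {\it sample} if $G[W]$ is $L^2$-edge-connected and every vertex of $G$ has at least $qK/4$ neighbors in $W$.

\begin{Claim}\label{samples}
There is a family $\mathcal W$ of at most $e^{3h}$ samples such that every set $S$ with $|S|<K/2$ is disjoint from one of them.
\end{Claim}

\begin{proof}
Fix $S$, and let $U$ contain each vertex independently with probability $q$. The graph $G-S$ is $K/2$-connected. By Theorem \ref{sample} and Chernoff's bound, $U-S$ is a sample with high probability. By Markov's inequality, $|U\cap S|\le2qK$ with probability at least $3/4$. So both hold with probability at least $1/2$. Since there are at most $2^n$ sets $S$, some $n+1$ choices of $U$ serve all of them. Let $\mathcal W$ consist of the samples obtained from these sets by deleting at most $2qK$ vertices.
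\end{proof}

Consider pairs $(W,Y)$ with $Y\subseteq W\in\mathcal W$, and let $b$ be the number of darts from $Y$ to $W-Y$. Call the pair {\it small} if $b<10h$. By Theorem \ref{karger}, there are at most $e^{4h}$ small pairs. By the same theorem and (\ref{tail}), the probability that all $b$ darts are absent for some pair that is not small is at most
\[
\sum_{b\ge10h}e^{3h}\,n^{3+2b/L^2}\,e^{-0.49b}=o(1).
\]
We assume that this does not happen.

For a small pair, let $X_0$ consist of $Y$ and of the vertices outside $W$ that have more neighbors in $Y$ than in $W-Y$. To $v\in X_0-W$ we assign the darts from $Y$ to $v$. To $v\notin X_0\cup W$ we assign the darts from $v$ to $W-Y$. Each vertex outside $W$ receives at least $qK/8$ darts, and all assigned darts lie on distinct edges. Call such a vertex {\it exceptional} if all its assigned darts are absent. By (\ref{tail}), $100L$ given vertices are all exceptional with probability at most $e^{-6h}$. Since $e^{4h}n^{100L}\le e^{5h}$, we may assume that each small pair has fewer than $100L$ exceptional vertices.

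At most $e^{6h}$ splits $(X,s,t)$ satisfy $|X\triangle X_0|<100L$ for some small pair. By (\ref{tail}) and (\ref{good}), we may assume that each of them satisfies
\begin{equation}\label{rough}
y(M)\ge-4\sqrt{|M|h}\qquad\text{and}\qquad m_y\ge\gamma m-7h .
\end{equation}

Now let $(A,S,B)$ be as in the statement. Take $W\in\mathcal W$ disjoint from $S$ and put $Y=A\cap W$. All darts from $Y$ to $W-Y$ are absent, so the pair is small. Every vertex of $A-X_0$ and of $B\cap X_0$ is exceptional. Moving these vertices gives a set $X$ with $A\subseteq X\subseteq A\cup S$ and $|X\triangle X_0|<100L$. Choose $s\in A$ and $t\in B$. By (\ref{cover}), (\ref{size}) and (\ref{rough}),
\[
\frac K2>|S|\ge\nu_y(X,s,t)\ge\frac{|M|}2-2\sqrt{|M|h}+\gamma m-7h .
\]
As $h=K/L^{13}$, this forces $|M|\le2K$. As $|M|\ge K$, it then forces $m=O(\sqrt{Kh})=O(K/L^{6.5})$. By Lemma \ref{core}, $T$ is a core of size at most $4m\le K/L^6$ that leaves at most $2K$ darts. So the split is narrow.
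\end{proof}

\subsection{From narrow splits to large matchings}\label{fromnarrow}

It remains to extend Lemma \ref{central} from $\mathcal S$ to all narrow splits. Their number may be too large for a union bound, so we repair the matching instead.

\begin{Lemma}\label{repair}
With high probability, every narrow split satisfies $\nu_y(X,s,t)\ge K/2-O(L^{57})$.
\end{Lemma}

\begin{proof}
Let $(X_1,s,t)\in\mathcal S$, and let $M$, $T$ and $M_y$ refer to this split. Let $z\notin\{s,t\}$ have at least $K/3$ neighbors on its own side. By Lemma \ref{core}, at least $K/4$ of these neighbors lie outside $T\cup\{s,t\}$. For each such neighbor $v$, put $f_v=(z,v)$ if $z\notin X_1$ and $f_v=(v,z)$ if $z\in X_1$. Call $v$ a {\it partner} of $z$ if $f_v$ is present and the dart of $M$ at $v$, if there is one, is absent. A partner is not an end of any dart of $M_y$.

These conditions prescribe signs on disjoint sets of one or two edges, one set for each $v$. By Proposition \ref{pattern}, $z$ has fewer than $\gamma K/4$ partners with probability at most $4e^{-\gamma K/4}$. There are at most $ne^H$ choices for the split and for $z$. So we may assume that there are always at least $\gamma K/4$ partners, and that the conclusion of Lemma \ref{central} holds.

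Let $(X,s,t)$ be narrow. Take $(X_1,s,t)$ from Lemma \ref{represent} and put $Z=X\triangle X_1$. Delete from the matching $M_y$ of $(X_1,s,t)$ the darts with an end in $Z$. At most $|Z|$ darts are deleted, and the others are darts of $(X,s,t)$. Since $\gamma K/4>2|Z|$, we can choose distinct partners outside $Z$ for all $z\in Z$. The corresponding darts $f_v$ are present and go from $X$ to $V-X$. Adding them gives a matching of $(X,s,t)$ with at least $|M_y|$ present darts.
\end{proof}

\subsection{Conclusion}\label{concl}

Suppose that $K\ge L^{57}$ and that the conclusions of Lemmas \ref{narrow} and \ref{repair} hold. Let $|S|<K/2$ and suppose that $D_y-S$ is not strongly connected. Then $V-S$ has a partition into nonempty sets $A,B$ with no present dart from $A$ to $B$. The two lemmas give $|S|\ge K/2-O(L^{57})$. Thus $D_y$ is $(K/2-O(L^{57}))$-connected with high probability. The signing $-y$ also satisfies (\ref{mgf}), so the same is true of $D_{-y}$. If $K<L^{57}$, these assertions are trivial, and we take $y$ from Proposition \ref{signing} applied to the stars of any one order.

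In both cases, the darts leaving a vertex $v$ form a disjoint union of at most $2L$ stars. Their signed sum is $2d^+_{D_y}(v)-d_G(v)$. By (\ref{mgf}), with high probability this is $O(L^2\sqrt\Lambda)=O(L^{57})$ in absolute value for all $v$. This proves Theorem \ref{general}. An antisymmetric $\chi$ gives Theorem \ref{main}, and $\chi\equiv1$ gives Theorem \ref{pack}.

\section{Local vertex-connectivity}\label{local}

We finally prove Theorem \ref{neg}. Medvedovsky, Bafna, Zwick and Sharan \cite{mbzs} showed that an orientation of a tree may be able to connect only a logarithmically small fraction of a given list of pairs. We prove the form of this fact that we need and then place many copies of the tree in parallel.

Let $B$ be the complete binary tree with $2^h$ leaves, where $h\ge1$ and leaves have height 0. Choose a height in $[h]$, then a node $v$ of that height, and then an ordered pair $(x,x')$ of leaves with lowest common ancestor $v$, each uniformly at random.

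\begin{Lemma}\label{tree}
In every orientation of $B$, the probability that there is a directed path from $x$ to $x'$ is at most $2/h$.
\end{Lemma}

\begin{proof}
Among the leaves below a node $v$, let $a(v)$ be the fraction that can reach $v$ and $b(v)$ the fraction that $v$ can reach. Put $\Phi(v)=a(v)^2+b(v)^2$. For a leaf, $\Phi(v)=2$. For a node $v$ with children $v_1,v_2$, let $p(v)$ be the probability in question conditioned on $v$. We claim that
\[
\Phi(v)+p(v)\le\frac{\Phi(v_1)+\Phi(v_2)}2 .
\]
If the arcs $v_1v$ and $vv_2$ exist, then $\Phi(v)=(a(v_1)^2+b(v_2)^2)/4$ and $p(v)=a(v_1)b(v_2)/2\le\Phi(v)$, so the claim holds. The case of the arcs $v_2v$ and $vv_1$ is symmetric. Otherwise $p(v)=0$, and the claim follows by convexity, since $a(v)$ and $b(v)$ are at most the averages of the values at the children.

Average the inequality over the nodes of each height and add over all heights. The averages of $p$ then sum to at most 2.
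\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
Put $K=h2^h$, so that $h\ge\frac12\log K$. Take $K$ disjoint copies of $B$. For every leaf $x$ of $B$, add a vertex $t_x$ adjacent to all copies of $x$. Let $G$ be this graph and $T$ the set of added vertices. Then $G$ has at most $3K^2$ vertices. The copies give $K$ internally disjoint paths between any two vertices of $T$.

Let $\vec G$ be an orientation of $G$. By Lemma \ref{tree} and linearity of expectation, there are distinct leaves $x,x'$ such that at most $2K/h$ copies contain a directed path from $x$ to $x'$. Consider internally disjoint directed paths from $t_x$ to $t_{x'}$. Fewer than $2^h=K/h$ of them pass through another vertex of $T$. Each remaining path runs from $x$ to $x'$ inside a copy of its own. Hence $\kappa_{\vec G}(t_x,t_{x'})<3K/h\le6K/\log K$.
\end{proof}

\end{document}
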